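\documentclass[12pt]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=1.3in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\gmu}{\boldsymbol{\mu}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\gSL}{\operatorname{\mathbf{SL}}}
\newcommand{\gGL}{\operatorname{\mathbf{GL}}}
\newcommand{\gPGL}{\operatorname{\mathbf{PGL}}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\Gal}{\operatorname{Gal}}
\renewcommand{\P}{\mathbb{P}}

\title[A short proof of the Baek--Kim bounds]{Essential dimension of reductive groups: a short proof of the Baek--Kim bounds}
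\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the upper bounds of Baek and Kim for the essential dimension of a split semisimple group and of its strict reductive envelopes. Both bounds come from one stabilizer computation, made in the group obtained by adjoining the scalars on each of the given representations. In characteristic zero this proves their theorem as stated. In positive characteristic we assume that a certain kernel is central, a property that their proof also uses. We show that without this assumption both bounds are false, although they remain valid for essential dimension at every prime other than the characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a linear algebraic group defined over a field $k$, and let $H^{1}(K,G)$ be the set of classes of $G$-torsors over an extension $K$ of $k$. The \emph{essential dimension} $\ed(G)$ is the least integer $d$ such that every $G$-torsor, over every $K$, descends to an intermediate field of transcendence degree at most $d$ over $k$. It depends only on the functor $H^{1}(-,G)$. If one may first replace $K$ by a finite extension of degree prime to a given prime $\ell$, the resulting number is the \emph{essential $\ell$-dimension} $\ed_{\ell}(G)$.

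An action of $G$ on a variety is \emph{generically free} if all $\bar{k}$-points of some dense open subset have trivial scheme-theoretic stabilizer. The usual source of upper bounds is the inequality
\begin{equation}\label{eq:basic}
\ed(G)\leq \dim V-\dim G,
\end{equation}
valid for each generically free linear representation $V$ of $G$ (see \cite[Proposition 4.11]{BF} or \cite[Proposition 3.13]{Mer}).

Suppose now that $G$ is split semisimple with center $Z$. An embedding $\phi$ of $Z$ in a split torus $T$ defines a split reductive group
\begin{equation}\label{eq:envelope}
G\times^{Z}T:=(G\times T)/\{(z^{-1},\phi(z))\mid z\in Z\}
\end{equation}
with derived subgroup $G$ and center $T$, in which $G\cap T=Z$. The groups obtained in this way are the \emph{strict reductive envelopes} of $G$. The basic example is $\gSL(n)\subset \gGL(n)$.

Baek and Kim \cite[Theorem 2.2]{BK} bound the essential dimension of $G$ and of its envelopes in terms of representations $V_{\chi}$ whose central characters generate the character group of $Z$. From these bounds they obtain exact values for many groups of classical type and of type $E_{6}$. Their work follows that of Brosnan, Reichstein and Vistoli on spin groups \cite{BRV}, that of Cernele and Reichstein on envelopes of type $A$ \cite[Theorem 1.2]{CR}, and their own on type $B$ \cite{BKB}.

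The purpose of this note is to give a shorter proof of their theorem (Theorem \ref{thm:main}). We keep from \cite{BK} and \cite[\S 3]{BKB} the representation $\bigoplus V_{\chi}$, and the plan of showing that the stabilizer of a general vector is central and therefore trivial. In \cite{BK} this plan is carried out twice. For $G$, it uses an induction on the summands and a result of V.~L.~Popov on generic stabilizers. For the envelope, it uses envelopes of the simply connected simple factors, lifts of the characters, the centers of several quotient groups, and a lemma comparing linear and projective actions. Different envelopes are compared through connecting maps to $H^{2}$.

We work instead with the envelope $G\times^{Z}S$, where $S$ is the torus that rescales the summands $V_{\chi}$. One computation with a single vector then proves both bounds. To pass to any other envelope, we observe that two envelopes become isomorphic after multiplication by split tori (Proposition \ref{prop:stable}). None of the auxiliary results and constructions just listed is needed. Besides \eqref{eq:basic} and Hilbert's Theorem 90, we use two textbook facts about a semisimple group (see \cite{Milne}): the group $G/Z$ has trivial center, and a closed normal subgroup of $G(\bar{k})$ that contains no simple component is central.

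The characteristic calls for a comment. The theorem in \cite{BK} is stated over any field, and its proof uses that the common kernel of certain $V_{\chi}$ is central \cite[(8)]{BK}. This is automatic in characteristic zero, but it can fail for Frobenius twists, and so can the theorem itself (Example \ref{ex:frobenius}). In positive characteristic we therefore state it as a hypothesis. Proposition \ref{prop:perfect} gives a version that holds without it. The applications in \cite[\S 3]{BK} rest on classifications in characteristic zero and are not affected.

Throughout, centers, kernels, images and stabilizers are scheme-theoretic. Representations are finite dimensional and, as is implicit in \cite{BK}, nonzero. We write $Z^{*}$ for the character group of $Z$, $\rank Z$ for the least number of generators of $Z^{*}$, and $[m]$ for $\{1,\ldots,m\}$.

\section{Essential dimension of semisimple groups and their envelopes}\label{sec:main}

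This section contains the whole proof. We fix a split semisimple group $G$ over $k$, with center $Z$ and simple components $G_{1},\ldots,G_{m}\subset G$.

We begin with a sharper form of \cite[Proposition 2.1]{BK}. The argument is that of Schanuel's lemma. The map $\psi$ already appears in \cite{BK}, and the idea of placing two envelopes inside a third goes back to Asai (see \cite[\S 1]{Taylor}).

\begin{proposition}\label{prop:stable}
Let $H_{1}=G\times^{Z}T_{1}$ and $H_{2}=G\times^{Z}T_{2}$ be strict reductive envelopes of $G$. Then $H_{1}\times T_{2}\simeq H_{2}\times T_{1}$. Consequently $\ed(H_{1})=\ed(H_{2})$.
\end{proposition}

\begin{proof}
Let $\phi_{i}:Z\to T_{i}$ be the two embeddings, and form $L=G\times^{Z}(T_{1}\times T_{2})$ using $(\phi_{1},\phi_{2})$. Since every character of $Z$ extends to $T_{1}$ and $T_{2}$ is split, $\phi_{2}=\psi\circ\phi_{1}$ for some homomorphism $\psi:T_{1}\to T_{2}$. The automorphism $(t_{1},t_{2})\mapsto (t_{1},\psi(t_{1})^{-1}t_{2})$ of $T_{1}\times T_{2}$ turns $(\phi_{1},\phi_{2})$ into $(\phi_{1},1)$, so $L\simeq H_{1}\times T_{2}$. By symmetry, $L\simeq H_{2}\times T_{1}$. Hilbert's Theorem 90 now gives isomorphisms of functors $H^{1}(-,H_{1})\simeq H^{1}(-,L)\simeq H^{1}(-,H_{2})$.
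\end{proof}

The \emph{support} $\supp(\chi)$ of $\chi\in Z^{*}$ is the set of $i\in[m]$ for which $\chi$ is nontrivial on $Z\cap G_{i}$. For a representation $\rho:G\to\GL(V)$, let $\bar{\rho}$ be the induced map $G\to\PGL(V)$. The following is \cite[Theorem 2.2]{BK}. There $B$ is required to have minimal cardinality, so that $|B|=\rank Z$; we do not need this restriction.

\begin{theorem}\label{thm:main}
Let $B$ be a set of generators of $Z^{*}$. For each $\chi\in B$, let $\rho_{\chi}:G\to\GL(V_{\chi})$ be a representation on which $Z$ acts through $\chi$. Let $B_{0}$ be a subset of $B$ whose supports cover $[m]$, and put $N=\bigcap_{\chi\in B_{0}}\ker(\rho_{\chi})$. If $\operatorname{char}(k)>0$, suppose that $N\subset Z$.
\begin{enumerate}
\item[(i)] If $\rho_{\chi}(G)$ acts generically freely on $V_{\chi}$ for all $\chi\in B_{0}$, then
\[
\ed(G)\leq \sum_{\chi\in B}\dim V_{\chi}-\dim G.
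\]
\item[(ii)] If $\bar{\rho}_{\chi}(G)$ acts generically freely on $\P(V_{\chi})$ for all $\chi\in B_{0}$, then every strict reductive envelope $G_{\red}$ of $G$ satisfies
\[
\ed(G_{\red})\leq \sum_{\chi\in B}\dim V_{\chi}-\dim G-|B|.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
If $i\in\supp(\chi)$, then $G_{i}$ acts nontrivially on $V_{\chi}$. So the normal subgroup $N$ contains no $G_{i}$, and therefore
\begin{equation}\label{eq:points}
N(\bar{k})\subset Z(\bar{k}).
\end{equation}
In characteristic zero $N$ is reduced. Thus $N\subset Z$ in all cases.

Let $V=\bigoplus_{\chi\in B}V_{\chi}$, and let $S=\gm^{B}$ act on $V$ by rescaling the summands. The center $Z$ acts on $V$ through the map $(\chi)_{\chi\in B}:Z\to S$, which is an embedding because $B$ generates $Z^{*}$. Hence
\[
H=G\times^{Z}S
\]
is a strict reductive envelope of $G$, of dimension $\dim G+|B|$, and it acts on $V$. By \eqref{eq:basic} and Proposition \ref{prop:stable}, it is enough to show that $V$ is generically free for $G$ in case (i), and for $H$ in case (ii).

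Let $v=(v_{\chi})\in V(\bar{k})$ be such that every $v_{\chi}$ is nonzero and, for $\chi\in B_{0}$, the vector $v_{\chi}$ has trivial stabilizer in $\rho_{\chi}(G)$ (case (i)), or the point $[v_{\chi}]$ has trivial stabilizer in $\bar{\rho}_{\chi}(G)$ (case (ii)). These conditions hold on a dense open subset of $V$.

Suppose that $h=gs$ fixes $v$, where $g\in G$ and $s\in S$, with $s=1$ in case (i).\footnote{In characteristic zero it suffices to consider $\bar{k}$-points. In general, points take values in arbitrary commutative $\bar{k}$-algebras. A point of $H$ has the form $gs$ after a faithfully flat extension of the algebra, and the equality $h=1$ may be checked there.} For $\chi\in B_{0}$, the element $g$ fixes $v_{\chi}$ in case (i) and $[v_{\chi}]$ in case (ii), so in both cases it acts on $V_{\chi}$ as a scalar. All commutators $gxg^{-1}x^{-1}$ with $x\in G$ therefore lie in $N\subset Z$. Since $G/Z$ has trivial center, $g\in Z$, and so $h\in S$. An element of $S$ that fixes a vector with all components nonzero is trivial. Thus $h=1$.
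\end{proof}

\section{Groups over fields of positive characteristic}

In this section $\operatorname{char}(k)=p>0$, and we examine the hypothesis $N\subset Z$. Nothing here is used in Section \ref{sec:main}. We first show that neither part of Theorem \ref{thm:main} holds without this hypothesis, for any $p$.

\begin{example}\label{ex:frobenius}
Let $k$ be algebraically closed, let $n=pe$ with $e\geq 2$, and take
\[
G=\gSL(n)/\gmu_{p},\qquad G_{\red}=\gGL(n)/\gmu_{p}.
\]
The character $\chi(z)=z^{p}$ of $Z=\gmu_{n}/\gmu_{p}$ is nontrivial and generates $Z^{*}$. Put $B=B_{0}=\{\chi\}$. Let $G$ act on the space $V_{\chi}$ of $n\times n$ matrices by $g\cdot X=g^{(p)}X$, where $g^{(p)}$ is obtained by raising the entries of $g$ to the $p$th power. The central character is $\chi$. The images $\rho_{\chi}(G)=\gSL(n)$ and $\bar{\rho}_{\chi}(G)=\gPGL(n)$ act by left multiplication, hence freely on the invertible matrices in $V_{\chi}$ and in $\P(V_{\chi})$, respectively. All the hypotheses printed in \cite[Theorem 2.2]{BK} are satisfied, and the two bounds would read
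\[
\ed(G)\leq 1\quad\text{and}\quad \ed(G_{\red})\leq 0.
\]

In fact both essential dimensions are at least $2$. Let $D$ be the cyclic algebra of degree $p$ over $k(x,y)$ with generators $u,w$ and relations $u^{p}-u=x$, $w^{p}=y$, $wu=(u+1)w$. The degree in $y$ of a norm from $k(u,y)$ is divisible by $p$, so $y$ is not a norm and $D$ is not split. Push the class of $D$ along the homomorphisms
\[
\gPGL(p)=\gSL(p)/\gmu_{p}\longrightarrow G\longrightarrow G_{\red}\longrightarrow\gPGL(n),
\]
the first of which is block diagonal. We obtain a $G$-torsor and a $G_{\red}$-torsor whose associated central simple algebra is $M_{e}(D)$. If either torsor descended to a field of transcendence degree at most $1$ over $k$, then so would $M_{e}(D)$. This is impossible, since such a field has trivial Brauer group by Tsen's theorem.
\end{example}

The failure disappears after a purely inseparable extension. To see this we repeat the standard proof of \eqref{eq:basic} on geometric points. We use Rosenlicht's theorem (\cite[Theorem 2]{Ros}, see also \cite[Theorem 1.1]{BGR}): if a smooth algebraic group acts on an irreducible variety over $k$, then some invariant dense open subset admits a dominant $k$-morphism to a variety whose nonempty geometric fibers are, as sets, the orbits.

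\begin{proposition}\label{prop:perfect}
Keep the hypotheses of Theorem \ref{thm:main}, except for $N\subset Z$. Let $\Gamma=G$ in case \textup{(i)} and $\Gamma=G_{\red}$ in case \textup{(ii)}, and let $d$ be the corresponding upper bound. Then every $\Gamma$-torsor over a perfect field $K\supset k$ descends to a field of transcendence degree at most $d$ over $k$. In particular, $\ed_{\ell}(\Gamma)\leq d$ for every prime $\ell\neq p$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:stable} we may take $\Gamma=H$ in case (ii), so that $d=\dim V-\dim\Gamma$ in both cases. The inclusion \eqref{eq:points} still holds. Hence the proof of Theorem \ref{thm:main}, applied to $\bar{k}$-points only, shows that a general vector of $V(\bar{k})$ has trivial stabilizer in $\Gamma(\bar{k})$. We can therefore choose a morphism $\pi:U\to Y$ as in Rosenlicht's theorem, with $U\subset V$, such that $\Gamma(\bar{k})$ acts freely on $U(\bar{k})$. Then $\dim Y=d$, and by the Nullstellensatz $\Gamma(\bar{K})$ acts freely on $U(\bar{K})$.

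There is nothing to prove if $K$ is finite, so let $K$ be infinite, and represent the torsor by a cocycle $a_{\sigma}\in\Gamma(\bar{K})$, $\sigma\in\Gal(\bar{K}/K)$. By Galois descent, the vectors $v\in V(\bar{K})$ with $a_{\sigma}\sigma(v)=v$ for all $\sigma$ form a $K$-structure on $V(\bar{K})$. They are Zariski dense, so we can choose such a $v$ in $U(\bar{K})$. Then $y=\pi(v)$ lies in $Y(K)$.

Let $K_{0}$ be the algebraic closure of $k(y)$ in $K$. It is perfect, of transcendence degree at most $d$ over $k$. Choose $w\in U(\bar{K}_{0})$ above $y$. Since the action is free, the equations $b_{\sigma}\sigma(w)=w$ define a cocycle $b$ over $K_{0}$. Writing $w=hv$ with $h\in\Gamma(\bar{K})$, we find that $b_{\sigma}=ha_{\sigma}\sigma(h)^{-1}$ over $K$. So the torsor descends to $K_{0}$.

Finally, given a torsor over an arbitrary field $K$, apply this over the perfect closure of $K$. The descended torsor and the isomorphism involve only finitely many elements of that closure. They are therefore defined over a finite extension of $K$ whose degree is a power of $p$.
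\end{proof}

\end{document}
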